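# A one-page construction of nearly spherical monostable polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lángi proved that there are homogeneous monostable polyhedra with $n$-fold rotational symmetry arbitrarily close to the ball, answering questions of Conway. We define such polyhedra by a formula and verify them in a page, without smoothing and without his approximation theorem. Independently, we give a short proof of that approximation theorem, valid in every dimension.

## 1. Introduction

All bodies are convex and homogeneous, and $B$ is the closed unit ball of $\mathbb R^3$. Given a polyhedron, the *foot* on a plane is the orthogonal projection of the centroid onto that plane. A face is *stable* if it contains the foot on its plane. The polyhedron is *monostable* if exactly one face is stable.

Conway asked whether a monostable polyhedron can have an $n$-fold axis with $n>2$, how small its ratio of diameter to girth can be, and whether such polyhedra approximate the ball [1]. Lángi's main theorem [2, Theorem 1], stated there for $n\ge3$, answers these questions.

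**Theorem A.** *For every integer $n\ge2$ and every $\varepsilon>0$, there is a monostable polyhedron with $n$-fold rotational symmetry at Hausdorff distance less than $\varepsilon$ from $B$.*

### Previous work

Lángi attaches $n$ small cones to a ball and smooths the result. He then applies his theorem on approximating smooth bodies by polyhedra with the same numbers of equilibria [2, Theorem 2]. Most of the work lies in that theorem. Its proof builds adjustable regions to restore the centroid, with cases depending on the symmetry group. It then performs a different surgery for each of the three types of equilibrium, and finally truncates the remaining surface.

Domokos, Lángi and Várkonyi [3] strengthened Theorem A to polyhedra that also have only one unstable equilibrium. They start from a more delicate smooth body, and we do not reprove their strengthening. Schettini Gherardini [6] gave a computer-certified polyhedron with one stable and one unstable equilibrium; it has no symmetry. Direct constructions were known for *inhomogeneous* solids: nearly spherical ones by Dumitrescu and Tóth [5], and rotationally symmetric ones by Domokos and Kovács [4]. I know of no earlier proof of Theorem A that avoids passing from a smooth body to a polyhedron with the same equilibria.

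### What is new

**Section 2 is a complete proof of Theorem A.** The polyhedron is bounded by one horizontal plane and an explicit list of planes tangent to $B$. Tangency reduces the instability of a face to a one-line identity. Saddles and unstable points play no role, and the centroid is never computed or corrected.

Two ideas are borrowed. Moving the centroid by $n$ bumps in one hemisphere is from [2]. A chain of faces, each tipping toward the next, is the principle of Conway's spiral [1], also used in [4, 5].

The later sections are not needed for Theorem A. Section 3 shows that the polyhedron can be made nondegenerate, with an axis of order exactly $n$. Section 4 reproves Lángi's approximation theorem by one argument covering all types of equilibrium and all dimensions. It also removes the positive-curvature hypothesis, as conjectured in [2, Section 5].

## 2. Proof of Theorem A

Let $e=(0,0,1)$. Fix $\alpha\in(0,\pi/2)$ with $1/\cos\alpha<1+\varepsilon$, and put $\lambda=2\pi/(n\alpha)$. For $k=0,\dots,n-1$, let
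$$
u_k(\theta,s)=(\sin\theta\cos\varphi,\ \sin\theta\sin\varphi,\ \cos\theta),
\qquad \varphi=\lambda s+\frac{2\pi k}{n}.
$$
For an integer $m\ge3$, put $\delta=\pi/m^2$ and $\beta=m\delta=\pi/m$. Define
$$
U_m=\{u_k(i\delta,j\delta):\ m\le i\le m^2-m,\ \ 0\le j\le i,\ \ 0\le k<n\},
$$
where $i,j,k$ are integers, and
$$
\boxed{\,P_m=\{x\in\mathbb R^3:\ x_3\le\cos\beta,\ \ \langle x,u\rangle\le1\ \text{ for all }u\in U_m\}.\,}
$$
This set is invariant under rotation by $2\pi/n$ about the vertical axis. We show that it proves the theorem for all large $m$.

### Step 1. The centroid stays above the origin

As $m\to\infty$, the sets $A_m=U_m\cup\{e/\cos\beta\}$ converge in the Hausdorff metric to the compact set
$$
T=\{u_k(\theta,s):\ 0\le s\le\theta\le\pi,\ \ 0\le k<n\}.
$$
On the parallel of colatitude $\theta$, the set $T$ consists of $n$ equally spaced arcs, each spanning longitude $2\pi\theta/(n\alpha)$. So $T$ contains $e$ and every parallel with $\theta\ge\alpha$, but it is not the whole sphere. Let
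$$
K=\{x:\ \langle x,u\rangle\le1\ \text{ for all }u\in T\}\supseteq B .
$$
A unit vector outside $T$ is interior to $K$, so $K\setminus B$ has positive volume. If $x\in K\setminus B$, then $x/|x|\notin T$. Its colatitude is therefore less than $\alpha$, and
$$
0<|x|\cos\alpha<x_3=\langle x,e\rangle\le1 .
$$
Thus $B\subset K\subset B/\cos\alpha$, and all of $K\setminus B$ lies above the equatorial plane. By rotational symmetry, the centroid of $K$ is $\tau e$ with $\tau>0$.

For unit vectors $v$, we have $\max_{a\in A_m}\langle v,a\rangle\to\max_{u\in T}\langle v,u\rangle\ge\cos\alpha$ uniformly. The reciprocals of these maxima are the radial functions of $P_m$ and $K$. Hence, for large $m$, the set $P_m$ is a bounded polyhedron at distance less than $\varepsilon$ from $B$, and its centroid is $t_me$ with $t_m\to\tau$.

Fix such an $m$, so large that $t=t_m$ satisfies
$$
2tm>\pi(1+\lambda)^2. \tag{1}
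$$
Since $te\in P_m$, we have $0<t<1$.

### Step 2. No tangent face is stable

Let $u=u_k(i\delta,j\delta)\in U_m$. The foot on the plane $\langle x,u\rangle=1$ is
$$
q=te+hu,\qquad h=1-t\langle e,u\rangle\in(0,2).
$$
We show that $q\notin P_m$.

If $i=m$, then
$$
q_3=t+(1-t\cos\beta)\cos\beta=\cos\beta+t\sin^2\beta>\cos\beta .
$$

If $i>m$, take the neighbour $v=u_k\big((i-1)\delta,\ \max(j-1,0)\,\delta\big)\in U_m$. The colatitudes of $u$ and $v$ differ by $\delta$ and lie in $[\beta,\pi-\beta]$. Their longitudes differ by at most $\lambda\delta$. Therefore
$$
\langle e,v-u\rangle\ge\delta\sin\beta\ge\frac{2\delta}m,
\qquad |u-v|\le(1+\lambda)\delta .
$$
Using $1=h+t\langle e,u\rangle$ and then (1), we get
$$
\langle q,v\rangle-1
=t\langle e,v-u\rangle-\frac h2|u-v|^2
\ \ge\ \delta\left(\frac{2t}{m}-\frac{\pi(1+\lambda)^2}{m^2}\right)>0 .
$$

So only the plane $x_3=\cos\beta$ can carry a stable face. Some face is stable: the largest ball in $P_m$ centred at the centroid touches a face at a relatively interior point, and that point is its foot. Hence $P_m$ is monostable. $\blacksquare$

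## 3. Complements

**Diameter and girth.** The girth is the least perimeter of an orthogonal projection onto a plane. By Cauchy's perimeter formula it is at most $\pi$ times the diameter, with equality for $B$. Both quantities are continuous in the Hausdorff metric. So the infimum of diameter over girth among monostable polyhedra is $1/\pi$, as in [2, Corollary 1].

**The order of the axis is exactly $n$.** If its order is $n\ell$ with $\ell\ge2$, the polyhedron is invariant under a rotation about the axis by some angle in $[2\pi/(3n),\pi/n]$. No such rotation preserves $T=\partial K\cap\partial B$, so none preserves $K$. By compactness, none preserves a body sufficiently close to $K$.

**Nondegeneracy.** An *equilibrium* of a body with centroid $c$ is a boundary point $q$ such that the hyperplane $H$ through $q$ orthogonal to $q-c$ supports the body. For a polytope $P$, it is *nondegenerate* if $q$ lies in the relative interior of $P\cap H$. An arbitrarily small symmetric truncation of $P=P_m$ makes every equilibrium nondegenerate and preserves monostability, as follows.

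Call a vertex $q$ *bad* if some edge at $q$ is orthogonal to $q-c$. No foot lies on the boundary of its face, so every degenerate equilibrium is a bad vertex. A vertex on the axis is not bad. Otherwise the edge would be horizontal, and the vertex would be the average of the $n$ rotated copies of the other endpoint.

At a bad vertex $q$, choose $w$ in the interior of the normal cone so that $q-c,w,\nu$ are linearly independent for every face normal $\nu$ at $q$. This is possible because $q$ is not a foot, so $q-c$ is not parallel to $\nu$. Make one choice in each orbit and rotate it to the other vertices of the orbit. Intersect $P$ with all the half-spaces $\langle x-q,w\rangle\le-s$. The new centroid is $c_s=c+O(s^3)$. For small $s>0$:

- Old faces keep their feet strictly inside or strictly outside, and vertices that were not bad do not become bad.
- The foot on each new plane is outside $P$, since $w$ is not parallel to $q-c$.
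- A new edge near $q$ has direction $w\times\nu$, which is not orthogonal to $q-c$.
- An old edge leaving $q$ in the unit direction $b$ now ends at $q+asb$ for a constant $a>0$, and
$$\langle q+asb-c_s,b\rangle=\langle q-c,b\rangle+as+O(s^3)\ne0.$$

So the new polyhedron is monostable, has no foot on the boundary of a face, and has no bad vertex.

## 4. The approximation theorem

Call a body in $\mathbb R^d$ *centred* if its centroid is $0$. At an equilibrium $q$ of a centred body whose boundary is $C^2$ near $q$, nondegeneracy means that no principal curvature equals $1/|q|$. The *index* is then the number of principal curvatures exceeding $1/|q|$. These are the usual Morse notions for the distance from the centroid.

For a polytope, a nondegenerate equilibrium in the relative interior of a face $F$ has index $d-1-\dim F$. When $d=3$, the indices $0,1,2$ mean stable, saddle and unstable.

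**Theorem B.** *Let $d\ge2$, let $G\subset O(d)$ be a finite group, and let $K\subset\mathbb R^d$ be a centred $G$-invariant convex body with finitely many equilibria. Suppose that $\partial K$ is $C^2$ near each equilibrium, and that each equilibrium is nondegenerate with positive principal curvatures. Then $K$ is a Hausdorff limit of centred $G$-invariant polytopes whose equilibria are all nondegenerate and are in index-preserving bijection with those of $K$.*

Together with Remark 1 below, this contains [2, Theorem 2]. The idea is to insert polyhedral patches of width about $r$ at the equilibria. They move the centroid by only $O(r^2)$, so no correction is needed.

For a convex function $g$, write $\partial g(y)$ for the set of subgradients at $y$. These are the vectors $\xi$ with $g(y')\ge g(y)+\langle\xi,y'-y\rangle$ for all $y'$.

### The patch

**Lemma.** *Let $A$ be a positive definite symmetric operator on a Euclidean space $E$, without eigenvalue $1$, and put $Q(y)=\frac12\langle Ay,y\rangle$. Write $E=E_+\oplus E_-$ and $y=y_++y_-$ according to the eigenvalues above and below $1$. Let $\Gamma$ be a finite orthogonal group commuting with $A$.*

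*There are a polyhedral norm $\|\cdot\|\ge|\cdot|$ on $E_+$ and a $\Gamma$-invariant function $p$ on $E$, the maximum of finitely many affine functions, such that:*

1. *$p(y)=1+\|y_+\|$ near $0$;*
2. *$g=\max(Q,p)$ satisfies $y\notin\partial g(y)$ for all $y\ne0$.*

*Proof.* By approximating a suitable multiple of the Euclidean norm, choose a $\Gamma$-invariant polyhedral norm with
$$
|y|^2<\|y\|^2<\langle Ay,y\rangle\qquad(0\ne y\in E_+).
$$
For $s\ge0$ put
$$
\psi(s)=\max_{k=1,2,\dots}\big(ks-k(k-1)/2\big).
$$
This function plays the role of Conway's spiral. It has slope $k$ on $[k-1,k]$, so $\psi(s)\le s^2/2+s$.

The function $Q(y)-\|y_+\|^2/2$ is positive off $0$ and homogeneous of degree two. Hence $1+\psi(\|y_+\|)<Q(y)$ outside a bounded set. Obtain $p$ from $1+\psi(\|y_+\|)$ by keeping only the terms with $k\le N$. Then property 1 holds, and for large $N$,
$$
g(y)=\max\big(Q(y),\,1+\psi(\|y_+\|)\big).
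$$

Let $y\ne0$ and $w=y_--y_+$. The one-sided derivatives of these two functions at $y$ in the direction $w$ are
$$
\langle Ay_-,y_-\rangle-\langle Ay_+,y_+\rangle
\qquad\text{and}\qquad
-\big\lceil\|y_+\|\big\rceil\,\|y_+\| .
$$
Both are strictly less than $|y_-|^2-|y_+|^2=\langle y,w\rangle$. So $g(y+tw)<g(y)+t\langle y,w\rangle$ for small $t>0$, which proves property 2. $\square$

### Proof of Theorem B

**Construction.** Fix an equilibrium $q$. For $X\in\mathbb R^d$, let $x$ denote its projection onto $E=q^\perp$. The upper boundary of $K$ in the direction $q$ is given by
$$
\langle X,q\rangle+f(x)=|q|^2,\qquad f(x)=\tfrac12\langle Ax,x\rangle+o(|x|^2).
$$
Here $f$ is convex on the projection of $K$, and the eigenvalues of $A$ are $|q|$ times the principal curvatures. Apply the Lemma with $\Gamma$ the stabilizer of $q$. The index of $q$ is $\dim E_+$. For small $r>0$, define the polyhedral set
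$$
C_{q,r}=\{X:\ \Phi(X)\le|q|^2\},\qquad \Phi(X)=\langle X,q\rangle+r^2p(x/r).
$$
Do this for one equilibrium in each $G$-orbit, and transport the result by $G$. Choose a $G$-invariant polytope $L_r$ with $(1-r^3)K\subset L_r\subset K$, for example the convex hull of a fine invariant net in $K$. Put
$$
P^r=L_r\cap\bigcap_q C_{q,r}.
$$

Since $A$ is positive definite and $f$ is convex on a bounded domain, $f(x)\ge\kappa|x|^2$ for some $\kappa>0$. Also $r^2p(x/r)\le r^2+Mr|x|$ for some $M$. Hence
$$
r^2p(x/r)\le f(x)+O(r^2) \tag{2}
$$
uniformly. So $\Phi\le|q|^2+O(r^2)$ on $K$, while $\Phi(0)=r^2$. Convexity of $\Phi$ gives $(1-O(r^2))K\subset P^r\subset K$. In particular, $P^r\to K$, and the centroid $c_r$ of $P^r$ is $O(r^2)$. As $G$ fixes $c_r$, the polytope $P^r-c_r$ is centred and $G$-invariant. It remains to find the equilibria of $P^r$.

**The equilibrium condition.** Each $C_{q',r}$ tends to the supporting half-space of $K$ at $q'$, whose boundary meets $K$ only in $q'$. So, in a fixed neighbourhood of $q$ and for small $r$, the polytope $P^r$ is given by $\langle X,q\rangle+g_r(x)\le|q|^2$, where
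$$
g_r(x)=\max\big(f(x)+O(r^3),\ r^2p(x/r)\big)=f(x)+O(r^2). \tag{3}
$$
The first entry of the maximum describes $L_r$. The last equality follows from (2), and the errors are uniform.

The outer normals at a boundary point $X$ in this neighbourhood are the positive multiples of $q+\xi$ with $\xi\in\partial g_r(x)$. Let $c_r'$ be the projection of $c_r$ onto $E$. Then $X$ is an equilibrium if and only if
$$
\frac{x-c_r'}{\mu}\in\partial g_r(x),\qquad\text{where }\ \mu=\frac{\langle X-c_r,q\rangle}{|q|^2}. \tag{4}
$$

**Exactly one equilibrium at the middle of each patch.** By (3) and property 1, there is a constant $a\in(0,\frac12)$ such that, for small $r$,
$$
g_r(x)=r^2+r\|x_+\|\qquad\text{when }|x|<ar .
$$
In this region $\mu=1+O(r^2)$, so the vector in (4) has length less than $r$. All subgradients here lie in $E_+$, and they have length at least $r$ if $x_+\ne0$. Thus (4) forces $x_+=0$ and $x_-=(c_r')_-$.

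Conversely, at this point the vector $\xi=(x-c'_r)/\mu$ lies in $E_+$ and is $O(r^2)$. Therefore $\langle\xi,z\rangle<r\|z\|$ for all nonzero $z\in E_+$. So (4) holds, and near $X$ the supporting hyperplane meets $P^r$ exactly in $X+E_-$. This equilibrium is nondegenerate and has index $\dim E_+$.

**No other equilibria.** Suppose there were further equilibria $X_r$ along a sequence $r\to0$. We pass to subsequences freely. The inequalities $\langle Y-X_r,X_r-c_r\rangle\le0$ for $Y\in P^r$ pass to the limit, so $X_r$ tends to an equilibrium $q$ of $K$. In the coordinates at $q$ we have $x_r\to0$, $\mu\to1$ and $|x_r|\ge ar$.

Put $s=r$ if $|x_r|/r$ is bounded, and $s=|x_r|$ if $|x_r|/r\to\infty$. We may assume that $x_r/s\to y\ne0$. By (3), the convex functions $z\mapsto s^{-2}g_r(sz)$ converge locally uniformly to $\max(Q,p)$ in the first case and to $Q$ in the second. By (4), they have the subgradients $(x_r-c_r')/(\mu s)$ at $x_r/s$, and these tend to $y$.

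Passing to the limit in the subgradient inequality gives $y\in\partial\max(Q,p)(y)$ in the first case and $y=Ay$ in the second. The former contradicts the Lemma. The latter is impossible because $1$ is not an eigenvalue of $A$. $\blacksquare$

**Remark 1 (arbitrary groups when $d=3$).** In [2, Theorem 2], $\partial K$ is $C^1$ and $G$ is not assumed finite. Finiteness is then automatic, by an observation going back to Conway (see [2, 4]). We include the argument.

The compact symmetry group of $K$ permutes the finitely many equilibria. If it is infinite, so is the stabilizer of an equilibrium $q$, and this stabilizer then contains all rotations about $\mathbb Rq$. There can be no equilibria off this axis. So the radial function $R(\theta)$ is strictly monotone in the colatitude $\theta$. The first moment along the axis is
$$
\frac\pi2\int_0^{\pi/2}\big(R(\theta)^4-R(\pi-\theta)^4\big)\sin\theta\cos\theta\,d\theta\ne0,
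$$
which contradicts that $K$ is centred.

**Remark 2 (zero curvature).** If $\partial K$ is $C^1$, positivity of the curvatures can be dropped from Theorem B. Let $\gamma(X)=\min\{t\ge0:X\in tK\}$. For $\eta>0$, consider the $G$-invariant convex body
$$
K_\eta=\{X:\ \gamma(X)^2+\eta|X|^2\le1\},
$$
with centroid $c_\eta$. Its boundary is parametrized over the unit sphere by $u\mapsto u/\sqrt{\gamma(u)^2+\eta}$.

As $\eta\to0$, we have $K_\eta\to K$ and $c_\eta\to0$. In this parametrization, the distance from $c_\eta$ converges to the distance function of $K$ in $C^1$ everywhere, and in $C^2$ near the nondegenerate critical points of the latter. So for small $\eta$, the equilibria of $K_\eta$ are nondegenerate and correspond bijectively to those of $K$, with the same indices. At these points the Hessian of $\gamma(X)^2+\eta|X|^2$ is positive definite, so the principal curvatures are positive. Now apply Theorem B to $K_\eta-c_\eta$.
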